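\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{hyperref}

\title[Diagrams over locally contractible categories]{A short proof of Gaucher's theorem on enriched diagrams over locally contractible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\TOP}{\mathbf{TOP}}
\newcommand{\Dgr}{[\PP,\Top]_0}
\newcommand{\Proj}{[\PP,\Top_Q]^{proj}_0}
\newcommand{\cst}{\Delta_{\PP}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\liminj}{\varinjlim}
\newcommand{\limproj}{\varprojlim}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Obj}{Obj}

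\begin{document}

\begin{abstract}
Gaucher showed that the colimit functor is a left Quillen equivalence from enriched diagrams of $\Delta$-generated spaces over a locally contractible category to spaces. We prove this in a few lines, by showing that evaluation at any object is inverse to the constant diagram functor up to a natural zigzag of length two. The proof needs no induction on cells and no auxiliary model structure. It only requires the spaces of maps to be weakly contractible, and this condition is also necessary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}
The execution paths of a directed space are acted on by a contractible monoid of reparametrizations of $[0,1]$. One expects that dividing by such an action up to homotopy leaves the weak homotopy type of the space of paths unchanged. Gaucher observed that this can fail when the topology of the monoid is forgotten, and proved that it holds when the topology is taken into account \cite[Theorem~7.6]{Gau19}. His result, which prepared the comparison of Moore flows with flows in \cite{Gau21}, is the case of contractible spaces of maps in the following statement.

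\begin{thmN}[Theorem~\ref{main}]
Let $\PP$ be a nonempty small category enriched over the category $\Top$ of $\Delta$-generated spaces. Assume that every space $\PP(\ell,\ell')$ is contractible, or merely weakly contractible. Then $\liminj:\Dgr\to\Top$ is a left Quillen equivalence from the projective model structure on enriched diagrams to the Quillen model structure on spaces.
\end{thmN}

The proof rests on one formula. Fix an object $a$ of $\PP$. Every enriched diagram $D$ is joined to the constant diagram with value $D(a)$ by the natural zigzag
\[
D\xleftarrow{\ \text{action}\ }\PP(a,-)\times D(a)\xrightarrow{\ \text{projection}\ }\cst(D(a)),
\]
and both maps are pointwise weak homotopy equivalences. Hence the constant diagram functor $\cst$, which is right adjoint to $\liminj$, induces an equivalence of homotopy categories.

\subsection*{Motivation}
The earlier proofs known to us analyse the left adjoint. Gaucher shows that the unit $D\to\cst\liminj D$ is a weak equivalence for cofibrant $D$ by a transfinite induction on the cells of $D$. The values of a cofibrant diagram need not be cofibrant spaces, so he runs the induction, with the cube lemma, in the injective mixed model structure. To construct the latter he uses the Cole--Str{\o}m and mixed model structures on $\Top$, locally presentable bases and accessible model categories \cite[Sections~3--7]{Gau19}.

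The theorem may also be viewed, through the functor from $\PP$ to the terminal category, as an instance of the invariance of diagram categories under Dwyer--Kan equivalences. The simplicial form of this invariance goes back to \cite{DK87}. For compactly generated weak Hausdorff spaces it is due to Gepner and Henriques \cite[Lemma~A.6]{GH07}, and K\"orschgen gives a detailed proof in \cite[Theorem~3.5]{Kor17}. That proof is again a transfinite induction on cells. It uses the gluing lemma for weak equivalences along Hurewicz cofibrations at successor steps and a compactness argument for closed inclusions at limit steps. The general results of Guillou and May \cite[Proposition~2.4]{GM20} and of Shulman \cite[Proposition~22.5]{Shu09} carry cofibrancy hypotheses on $\PP$ which are not available here; see \cite[Remark~3.6]{Kor17} and \cite[Section~8]{Gau19}.

Our purpose is to show that all this can be avoided in the locally contractible case. The right adjoint $\cst$ preserves all weak equivalences, and so does evaluation at $a$. To compare these two functors, one never has to look at a cofibrant diagram or to compute a colimit. The only topology involved is that a path of maps gives a homotopy and that homotopy groups commute with products.

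\subsection*{Outline of the paper}
Section~\ref{prereq} fixes the definitions and recalls the textbook criterion for Quillen equivalences. Section~\ref{mainsec} contains the whole proof. Section~\ref{remarks} gives the converse and treats other model structures. The statement of the theorem presupposes that the projective model structure exists. Appendix~\ref{existence} gives the usual proof of this fact, so that our proof depends on no result of \cite{Gau19}.

\subsection*{Acknowledgments}
The ingredients of the argument are not new. The projection $\PP(a,-)\times U\to\cst U$ is used by Gaucher in the first half of his proof, to compute the derived counit. Proposition~\ref{invertible} is standard; compare \cite[Lemma~3.4]{Kor17} and the proof of \cite[Theorem~8.2]{Gau19}. Comparing an action of a contractible monoid $M$ with the trivial action through $X\leftarrow M\times X\to X$ is a folklore device, and comparing homotopy theories through zigzags of natural weak equivalences is the point of view of \cite{DHKS04}. Our contribution is the observation that these suffice to prove the entire theorem.

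\section{Conventions and prerequisites}
\label{prereq}

We keep the setting of \cite{Gau19}. Our reference for model categories is \cite{Hov99}.

\begin{itemize}
\item $\Top$ is the category of $\Delta$-generated spaces; see \cite[Section~2]{Gau09}. It is complete, cocomplete and cartesian closed, with internal hom $\TOP(-,-)$. Products are taken in $\Top$. Since $\Top$ contains the spheres and their cylinders, $\pi_0$ and the homotopy groups commute with binary products.
\item $\Top_Q$ is $\Top$ with the Quillen model structure, whose weak equivalences are the weak homotopy equivalences and whose fibrations are the Serre fibrations.
\item A space is \emph{weakly contractible} if its map to the point is a weak homotopy equivalence. Such a space is nonempty and path-connected. Contractible spaces are weakly contractible.
\item $\PP$ is a small category enriched over $\Top$. As in \cite{Gau19}, it is always nonempty.
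\item An \emph{enriched diagram} is a functor $D$ from the underlying category of $\PP$ to $\Top$ whose action maps
\[\PP(\ell,\ell')\times D(\ell)\longrightarrow D(\ell'),\qquad(\phi,x)\longmapsto D(\phi)(x)\]
are continuous. Enriched diagrams and natural transformations form the category $\Dgr$.
\item $\Proj$ is $\Dgr$ with the \emph{projective model structure}: a map $f$ is a weak equivalence, or a fibration, when every component $f_\ell$ is one in $\Top_Q$.
\item $\ev_\ell:\Dgr\to\Top$ is the evaluation functor $D\mapsto D(\ell)$.
\item $\cst U$ is the constant diagram with value $U$. It is enriched, its action maps being projections.
\item $\liminj D$ is the colimit of the ordinary functor underlying $D$.
\item $\Ho(\mathcal{C})$ is the localization of a model category $\mathcal{C}$ at its weak equivalences. A functor $G$ which preserves weak equivalences induces a functor $\Ho(G)$ between the localizations.
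\end{itemize}

A map $D\to\cst U$ is the same thing as a cocone on $D$ with vertex $U$, so $\liminj$ is left adjoint to $\cst$. By definition $\cst$ preserves fibrations and weak equivalences. We thus have a Quillen adjunction
\begin{equation}\label{adj}
\liminj:\Proj\rightleftarrows\Top_Q:\cst.
\end{equation}

We need one fact about model categories. A Quillen adjunction $F\dashv G$ is a Quillen equivalence if and only if the derived adjunction $\mathbf{L}F\dashv\mathbf{R}G$ is an adjoint equivalence \cite[Proposition~1.3.13]{Hov99}. As for any adjunction, this holds as soon as one of the two derived functors is an equivalence of categories. If $G$ preserves all weak equivalences, then applying $G$ to the fibrant replacement maps gives $\Ho(G)\cong\mathbf{R}G$. The same holds dually for $F$. This gives the criterion in the form that we use.

\begin{prop}\label{criterion}
A right (resp.\ left) Quillen functor which preserves all weak equivalences and induces an equivalence of homotopy categories is a right (resp.\ left) Quillen equivalence.
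\end{prop}

\section{The main theorem}
\label{mainsec}

\begin{prop}\label{invertible}
Assume that every space $\PP(\ell,\ell')$ is nonempty and path-connected. Then $D(\phi)$ is a homotopy equivalence for every enriched diagram $D$ and every map $\phi:\ell\to\ell'$ of $\PP$.
\end{prop}

\begin{proof}
Choose a map $\psi:\ell'\to\ell$ and a path $t\mapsto\theta_t$ in $\PP(\ell,\ell)$ from $\psi\phi$ to $\id_\ell$. Then $(t,x)\mapsto D(\theta_t)(x)$ is a homotopy from $D(\psi)D(\phi)$ to the identity. In the same way, $D(\phi)D(\psi)$ is homotopic to the identity.
\end{proof}

\begin{thm}\label{main}
Assume that every space $\PP(\ell,\ell')$ is weakly contractible. Then the adjunction~\eqref{adj} is a Quillen equivalence.
\end{thm}

\begin{proof}
Fix an object $a$ of $\PP$. The functors $\cst$ and $\ev_a$ preserve weak equivalences, and $\ev_a\cst=\id$. By Proposition~\ref{criterion}, it is enough to join $\cst\ev_a$ to the identity functor by natural weak equivalences, since $\Ho(\ev_a)$ is then a quasi-inverse of $\Ho(\cst)$.

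Let $D$ be an enriched diagram. Consider the diagram $\PP(a,-)\times D(a)$, on which a map $\chi$ of $\PP$ acts by $(\phi,x)\mapsto(\chi\phi,x)$. It is enriched because composition in $\PP$ is continuous. Define
\[
D\xleftarrow{\ \alpha\ }\PP(a,-)\times D(a)\xrightarrow{\ p\ }\cst(D(a)),
\qquad\alpha_\ell(\phi,x)=D(\phi)(x),\quad p_\ell(\phi,x)=x.
\]
The components are continuous, $\alpha_\ell$ being an action map of $D$. The projection $p$ is clearly a map of diagrams, natural in $D$. So is $\alpha$, because $D(\chi\phi)=D(\chi)D(\phi)$ and because $f_\ell D(\phi)=D'(\phi)f_a$ for every map of diagrams $f:D\to D'$.

Now fix an object $\ell$. Choose a point $\phi\in\PP(a,\ell)$ and put $s(x)=(\phi,x)$. We get a commutative diagram of spaces
\[
\xymatrix@C=3.5em{
& D(a)\ar[dl]_-{D(\phi)}\ar[d]^-{s}\ar[dr]^-{\id} & \\
D(\ell) & \PP(a,\ell)\times D(a)\ar[l]^-{\alpha_\ell}\ar[r]_-{p_\ell} & D(a).
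}
\]
The projection $p_\ell$ is a weak homotopy equivalence because $\PP(a,\ell)$ is weakly contractible. By two-out-of-three in the right triangle, so is $s$. The map $D(\phi)$ is a homotopy equivalence by Proposition~\ref{invertible}. By two-out-of-three in the left triangle, $\alpha_\ell$ is a weak homotopy equivalence. As $\ell$ is arbitrary, $\alpha$ and $p$ are weak equivalences.
\end{proof}

The map $s$ depends on a choice and is in general not natural in $\ell$. This does no harm, since it only serves to test $\alpha$ at one object at a time.

\begin{cor}\label{hocolim}
Under the same hypothesis, for every object $a$ of $\PP$, the homotopy colimit $(\mathbf{L}\liminj)(D)$ of an enriched diagram $D$ is isomorphic to $D(a)$ in $\Ho(\Top_Q)$, naturally in $D$.
\end{cor}

\begin{proof}
Both $\mathbf{L}\liminj$ and $\Ho(\ev_a)$ are quasi-inverses of $\Ho(\cst)$.
\end{proof}

When $\PP$ is the opposite of a contractible monoid of reparametrizations and $D$ is a space of execution paths, this is the geometric statement with which we began.

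\section{Concluding remarks}
\label{remarks}

\subsection*{About the hypothesis}
The hypothesis of Theorem~\ref{main} cannot be weakened further.

\begin{prop}
If the adjunction~\eqref{adj} is a Quillen equivalence, then every space $\PP(a,\ell)$ is weakly contractible.
\end{prop}

\begin{proof}
By the Yoneda lemma, maps of enriched diagrams $\PP(a,-)\to D$ correspond naturally to points of $D(a)$. Trivial Serre fibrations are surjective, so $\PP(a,-)$ is cofibrant. Taking $D=\cst U$ shows that $\liminj\PP(a,-)$ is a point. The point is fibrant, so by the definition of a Quillen equivalence the adjoint $\PP(a,-)\to\cst\{0\}$ of the homeomorphism $\liminj\PP(a,-)\to\{0\}$ is a weak equivalence. Evaluate it at $\ell$.
\end{proof}

\subsection*{About other model structures}
The zigzag involves only the weak equivalences. It therefore applies to other model structures as well.

\begin{prop}\label{variants}
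Assume that every space $\PP(\ell,\ell')$ is contractible. Let $\mathcal{W}$ be the class of homotopy equivalences or the class of weak homotopy equivalences. Take any model structure on $\Top$ with weak equivalences $\mathcal{W}$, and any model structure on $\Dgr$ whose weak equivalences are the maps lying pointwise in $\mathcal{W}$. If $\cst$ is a right (resp.\ left) Quillen functor, then it is a right (resp.\ left) Quillen equivalence.
\end{prop}

\begin{proof}
The functors $\cst$ and $\ev_a$ still preserve weak equivalences. In the proof of Theorem~\ref{main}, the map $p_\ell$ is now a homotopy equivalence, hence so are $s$ and $\alpha_\ell$. Thus $\Ho(\cst)$ is an equivalence and Proposition~\ref{criterion} applies.
\end{proof}

For instance, the Quillen adjunction $\cst\dashv\limproj$ of \cite[Corollary~7.5]{Gau19}, between the mixed and the injective mixed model structures, is a Quillen equivalence when $\PP$ is locally contractible.

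\subsection*{About general Dwyer--Kan equivalences}
The choice of $a$ is a strict section of the functor from $\PP$ to the terminal category, and $\ev_a$ is restriction along this section. A general Dwyer--Kan equivalence need not admit any enriched functor in the opposite direction. We therefore do not claim a new proof of the theorem of Gepner and Henriques.

\appendix

\section{Existence of the projective model structure}
\label{existence}

The following proposition is contained in \cite[Theorem~6.2]{Gau19}. We prove it by Quillen's path object argument, using two standard results.

\begin{itemize}
\item The category $\Top$ is locally presentable \cite[Corollary~3.7]{FR08}. In particular all its objects are small.
\item Kan's transfer theorem \cite[Theorem~11.3.2]{Hir03}. Let $\mathcal{C}$ be a cofibrantly generated model category with generating cofibrations $I$ and generating trivial cofibrations $J$. Let $\mathcal{N}$ be a complete and cocomplete category, and let $G:\mathcal{N}\to\mathcal{C}$ have a left adjoint $F$. Suppose that the domains of the maps of $FI$ and $FJ$ are small, and that $G$ takes relative $FJ$-cell complexes to weak equivalences. Then $\mathcal{N}$ has a model structure in which $f$ is a weak equivalence, or a fibration, exactly when $Gf$ is one.
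\end{itemize}

\begin{prop}
For every small enriched category $\PP$, the pointwise weak homotopy equivalences and the pointwise Serre fibrations are the weak equivalences and the fibrations of a model structure on $\Dgr$.
\end{prop}

\begin{proof}
We apply the transfer theorem to the functor $G=(\ev_\ell)_\ell$ from $\Dgr$ to $\prod_{\ell\in\Obj(\PP)}\Top_Q$. The target is cofibrantly generated by the generating maps of $\Top_Q$, each placed in a single factor.

A pointwise limit of enriched diagrams has continuous action maps by the universal property of limits. So does a pointwise colimit, because $\PP(\ell,\ell')\times-$ preserves colimits. Hence $\Dgr$ is complete and cocomplete, and each $\ev_\ell$ preserves colimits.

Put $\FF_\ell U=\PP(\ell,-)\times U$. A map $g:U\to D(\ell)$ extends uniquely along $u\mapsto(\id_\ell,u)$ to a map of diagrams $\FF_\ell U\to D$, namely $(\phi,u)\mapsto D(\phi)(g(u))$. So $\FF_\ell$ is left adjoint to $\ev_\ell$, and $G$ has the left adjoint $F:(U_\ell)_\ell\mapsto\coprod_\ell\FF_\ell U_\ell$. Every diagram $\FF_\ell U$ is small, since $U$ is small and $\ev_\ell$ preserves colimits. The domains of the maps of $FI$ and $FJ$ are of this form.

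Finally, let $j:A\to B$ be a relative $FJ$-cell complex. By adjunction it has the left lifting property with respect to the pointwise Serre fibrations. Lifting against the map from $A$ to the terminal diagram gives $r:B\to A$ with $rj=\id_A$. The diagram $B^{[0,1]}=\TOP([0,1],B(-))$ is enriched because $\Top$ is cartesian closed, and the endpoint map $B^{[0,1]}\to B\times B$ is a pointwise Serre fibration. Let $c:B\to B^{[0,1]}$ be the inclusion of the constant paths. A lift in the commutative square
\[
\xymatrix@C=4em{
A\ar[d]_-{j}\ar[r]^-{cj} & B^{[0,1]}\ar[d]\\
B\ar[r]_-{(\id_B,\,jr)}\ar@{-->}[ur] & B\times B
}
\]
gives, for each $\ell$, a homotopy from the identity of $B(\ell)$ to $j_\ell r_\ell$. Thus every $j_\ell$ is a homotopy equivalence, and $Gj$ is a weak equivalence.
\end{proof}

\end{document}
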